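\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}{Question}
\renewcommand{\thequestion}{\Alph{question}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}}

\title{Intersection sizes of linear subspaces with the hypercube at every density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H(n,k)$ be the set of possible intersection sizes of a $k$-dimensional subspace with the vertices of the $n$-dimensional hypercube. Melo and Winter asked how large $n$ must be for a given size to appear. Groenland and Johnston classified the sizes above $2^{k-1}$ and showed that $n=2k-1$ suffices for them. We prove that $H(n,k)$ stops growing at $n=\Theta(k\log k)$. We also classify the sizes of any fixed positive density. Those that are at least $2^{k-s}$ fall into finitely many families of an explicit form, there are $\Theta(k^{2^s-1})$ of them, and the last of them appears at $n=(s+1)k+O_s(1)$. Finally, the set of all densities is self-similar: its positive limit points are exactly the halves of its elements, and in decreasing order it has order type $\omega^\omega$.
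\end{abstract}

\section{Introduction}
How large must $n$ be before $\HH^n=\{0,1\}^n$ exhibits every intersection size that a $k$-dimensional subspace can have with a hypercube? Write $H(n,k)$ for the set of values of $|S\cap\HH^n|$, where $S$ ranges over the $k$-dimensional linear subspaces of $\R^n$. These sets increase with $n$, and their union $H(\infty,k)$ lies in $[2^k]=\{1,\dots,2^k\}$. They were introduced by Melo and Winter \cite{MW}, who sought a description of $H(\infty,k)$ and asked the following.

\begin{question}[Second question in the discussion section of \cite{MW}]
\label{q:MW}
For $t\in H(\infty,k)$, what is the least $n$ with $t\in H(n,k)$?
\end{question}

Groenland and Johnston \cite{GJ} settled both problems for $t>2^{k-1}$. With the help of a computer they showed that, for $k\geq 6$, these sizes are $35\cdot 2^{k-6}$ and $2^{k-1}+2^i$ for $0\leq i<k$, and that the last of them appears at $n=2k-1$. They also found a gap immediately below $2^{k-1}$.

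Let $N(k)$ be the least $n$ with $H(n,k)=H(\infty,k)$. In Section \ref{sec:ambient} we answer Question \ref{q:MW} in the worst case, up to a constant factor. The linear behaviour found in \cite{GJ} does not persist.

\begin{theorem}
\label{thm:ambient}
There is an absolute constant $C$ such that, as $k\to\infty$,
\[
\left(\tfrac14-o(1)\right)k\log_2k\leq N(k)\leq Ck\log_2k.
\]
\end{theorem}

The lower bound comes from a description of all sizes of a given positive density, which we prove in Section \ref{sec:large}. Let $H_\epsilon(n,k)$ be the set of elements of $H(n,k)$ that are at least $\epsilon2^k$, and let $N_\epsilon(k)$ be the least $n$ with $H_\epsilon(n,k)=H_\epsilon(\infty,k)$. A \textbf{template} over $\F_2^s$ consists of an integer $\kappa\geq0$, integers $c_v\geq 0$ for $v\in\F_2^s$, and a family $\W$ of subspaces of $\F_2^s$. Its \textbf{values in dimension $k$} are the numbers
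\begin{equation}
\label{eq:template}
\sum_{v\in\F_2^s}c_v\prod_{W\in\W:\,v\in W}2^{m_W},\qquad\text{where } m_W\in\Z_{\geq0}\text{ and }\sum_{W\in\W}m_W=k-\kappa.
\end{equation}

\begin{theorem}
\label{thm:large}
Fix $\epsilon\in(0,1]$ and let $s=\lfloor\log_2(1/\epsilon)\rfloor$.
\begin{itemize}
\item[(a)] There is a finite list of templates over $\F_2^s$ such that, for every $k$, their values in dimension $k$ lie in $H(\infty,k)$ and include all of $H_\epsilon(\infty,k)$.
\item[(b)] $|H_\epsilon(\infty,k)|=\Theta_\epsilon\big(k^{2^s-1}\big)$.
\item[(c)] $N_\epsilon(k)=(s+1)k+O_\epsilon(1)$.
\end{itemize}
\end{theorem}

For $s=1$, the numbers $2^{k-1}+2^i$ with $0\leq i<k$ are the values of a single template, and (b) and (c) give the orders $k$ and $2k$ seen in \cite{GJ}. Part (b) also shows that $|H(\infty,k)|=o(2^k)$, as in the closing conjecture of \cite{GJ}.

The classification shows how the sizes of different densities fit together. Let
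\[
\Delta=\{t/2^k: k\geq0,\ t\in H(\infty,k)\}\subseteq(0,1].
\]

\begin{theorem}
\label{thm:self}
The set $\Delta$ contains no infinite strictly increasing sequence, and its set of limit points in $(0,1]$ is exactly $\frac12\Delta$. In decreasing order $\Delta$ has order type $\omega^\omega$, and for each $j\geq1$ the elements greater than $2^{-j}$ have order type $\omega^j$.
\end{theorem}

Thus there is a gap immediately below every positive density. The two phenomena found in \cite{GJ}, a sequence descending to $1/2$ and a gap beneath it, recur at every point of $\frac12\Delta$.

The closest other work concerns independent sets, which are counted by a special class of subspaces. Kov\'acs and Nagy \cite{KN} bounded the number of values taken by the number of independent sets of a $k$-vertex graph. Our use of a bounded core is a counterpart of their vertex cover argument, and in Section \ref{sec:small} we share their plan of prescribing binary digits one range at a time. The absence of increasing sequences was proved for independence densities of hypergraphs of bounded rank by Balister, Bollob\'as and Gunderson \cite{BBG}, and for satisfaction probabilities of CNF formulas of bounded width by Tantau \cite{Tantau}.

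\section{Framework and notation}
\label{sec:framework}
A \textbf{condition} in $k$ variables is a requirement $L_i(x)\in\{0,1\}$, where $L_i:\R^k\to\R$ is affine. A \textbf{system} is a finite list $L=(L_1,\dots,L_m)$ of conditions. We write $I(L)$ for its set of solutions in $\HH^k$, and $t(L)=|I(L)|$. A condition \textbf{involves} the variables that have non-zero coefficient in it. Replacing $L_i$ by $1-L_i$ does not change the condition.

After permuting coordinates, every $k$-dimensional subspace of $\R^{k+m}$ is the graph of a linear map $\R^k\to\R^m$. Hence, as in \cite{MW},
\[
H(k+m,k)=\{t(L)>0: L\text{ is a system of $m$ conditions in $k$ variables}\}.
\]
Allowing affine maps adds nothing here: we can move a solution to the origin by substitutions $x_j\mapsto1-x_j$, and then replace $L_i$ by $1-L_i$ whenever $L_i(0)=1$.

\begin{observation}
\label{obs:basic}
\leavevmode
\begin{itemize}
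\item[(a)] An affine equation $\ell(x)=0$ is equivalent to the two conditions $\pm\ell(x)\in\{0,1\}$.
\item[(b)] $H(n,k)\subseteq H(n+2,k+1)$.
\item[(c)] An affine subspace of $\R^k$ of codimension $r$ contains at most $2^{k-r}$ points of $\HH^k$.
\item[(d)] If $I(L)$ is non-empty and lies in an affine hyperplane, then $t(L)\in H(\infty,k-1)$.
\end{itemize}
\end{observation}

For (b), add a variable $y$ and the condition $2y\in\{0,1\}$. For (c), some $k-r$ coordinates determine a point of the subspace. For (d), use the hyperplane to write one variable as an affine function of the others, and require this function to lie in $\{0,1\}$.

The next construction will be used for both lower bounds in Theorem \ref{thm:large}.

\begin{example}
\label{ex:basic}
Take variables $x_1,\dots,x_s$. For each $S\subseteq[s]$, take $m_S$ further variables $y$, each subject to $y+x_i\in\{0,1\}$ for all $i\in S$. This system has $k=s+\sum_Sm_S$ variables, and
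\[
t(L)=\sum_{x\in\HH^s}2^{g(x)},\qquad\text{where } g(x)=\sum_{S\subseteq[s]}m_S\prod_{i\in S}(1-x_i).
\]
Since $g(0)=k-s$, we have $t(L)\geq2^{k-s}$.
\end{example}

We use two results from the literature. The first is the Littlewood--Offord inequality of Erd\H{o}s \cite{Erdos}: an affine function that involves $d\geq1$ variables takes any given value on at most a $2^{-d}\binom{d}{\lfloor d/2\rfloor}\leq d^{-1/2}$ fraction of the hypercube. The second is the quadratic case of a rank bound of Keevash and Sudakov \cite{KS}; see also \cite{BHL}.

\begin{lemma}[\cite{KS}]
\label{lem:KS}
Let $r\geq0$ be an integer and let $I\subseteq\HH^k$ with $|I|\geq2^r$. The restrictions to $I$ of the real polynomials of degree at most $2$ form a space of dimension at least $1+r+\binom r2$.
\end{lemma}

\section{Large intersection sizes}
\label{sec:large}
In this section $\epsilon$ and $s$ are as in Theorem \ref{thm:large}, so that $2^{-s-1}<\epsilon\leq2^{-s}$.

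Call $J\subseteq[k]$ a \textbf{core} of a system if every condition involves at most one variable outside $J$. We then write points of $\HH^k$ as $(x,y)$, with $x\in\HH^J$ and $y=(y_j)_{j\notin J}$. A point $x$ is \textbf{live} if it extends to a solution. At a live point, $y_j$ is \textbf{free} if both of its values satisfy the conditions that involve it. Otherwise exactly one value does, and $y_j$ is \textbf{frozen}. If $f(x)$ denotes the number of frozen variables, then
\begin{equation}
\label{eq:core}
t(L)=\sum_{x\text{ live}}2^{k-|J|-f(x)}.
\end{equation}

\begin{lemma}
\label{lem:core}
There is an integer $K=K(\epsilon)$, with $K(2^{-s})=O(s^24^s)$ for $s\geq1$, such that every system with $t(L)\geq\epsilon2^k$ has a core $J$ with the following properties.
\begin{itemize}
\item[(a)] $|J|\leq K$.
\item[(b)] Every condition that involves $y_j$ can be written as $y_j+\ell(x)\in\{0,1\}$ with $\ell$ affine. We call these $\ell$ the \textbf{forms} of $y_j$.
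\item[(c)] The forms of all the $y_j$ vanish at a common live point, and together they span a space of dimension at most $s$.
\end{itemize}
\end{lemma}

\begin{proof}
By the Littlewood--Offord inequality, every condition involves at most $4/\epsilon^2$ variables. Start with $J=\emptyset$. While some condition involves at least two variables outside $J$, add all of its variables to $J$. As in \cite[Section 4]{GJ}, whatever the values of the variables already in $J$, the chosen condition holds with probability at most $3/4$. Indeed, it takes at least three values as two of the new variables vary. The process therefore stops after at most $\log_{4/3}(1/\epsilon)$ steps, and gives a core of size at most $K_0=4\epsilon^{-2}\log_{4/3}(1/\epsilon)$.

Since $t(L)>2^{k-s-1}$, equation \eqref{eq:core} gives a live point at which at most $s$ variables are frozen. Move these variables into $J$. There is now a live point $x_0$ at which every $y_j$ is free. In each condition that involves $y_j$, the coefficient of $y_j$ must then be $\pm1$, so the condition can be written as in (b) with $\ell(x_0)=0$. The forms involve only variables of the original core and have a common zero, so they span a space of dimension at most $K_0$.

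Let $B$ be the least positive integer with $\epsilon-2^{-B}>2^{-s-1}$. If $\epsilon=2^{-s}$ then $B=s+2$. While there is a live point $x$ with $1\leq f(x)\leq B$, move the variables frozen at $x$ into $J$. The remaining forms vanish at $x$ and one of the discarded forms does not, so the dimension of the span drops. This can happen at most $K_0$ times, and (a) holds with $K=\lceil(B+1)K_0\rceil+s$. The point $x_0$ extends to a live point at which all remaining forms vanish.

Now every live point has $f(x)=0$ or $f(x)>B$. Those of the second kind contribute at most $2^{k-B}$ to \eqref{eq:core}. Hence the forms vanish simultaneously on at least an $\epsilon-2^{-B}>2^{-s-1}$ fraction of $\HH^J$. The codimension of their common zero set is the dimension of their span, and by Observation \ref{obs:basic}(c) this is at most $s$.
\end{proof}

The forms can take many different values at the live points. However, only their parities matter, and this is where $\F_2^s$ enters.

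\begin{lemma}
\label{lem:parity}
Let $J$ be as in Lemma \ref{lem:core}. There are a map $\pi$ from the live points to $\F_2^s$ and, for each form $\ell$, a linear functional $\bar\ell$ on $\F_2^s$, such that for all live $x$ we have $\ell(x)=0$ if and only if $\bar\ell(\pi(x))=0$.
\end{lemma}

\begin{proof}
Let $X$ be the set of live points. On $X$ every form takes values in $\{-1,0,1\}$, so it vanishes exactly where it is even. The restrictions of the forms generate a subgroup of $\Z^X$ whose real span has dimension at most $s$. This subgroup is therefore generated by some $s$ elements $\beta_1,\dots,\beta_s$. Set $\pi(x)=(\beta_1(x),\dots,\beta_s(x))\bmod2$. For each form, choose integers $a_i$ with $\ell=\sum_ia_i\beta_i$ on $X$, and set $\bar\ell(v)=\sum_ia_iv_i$.
\end{proof}

Let $W_j\subseteq\F_2^s$ be the common kernel of the functionals $\bar\ell$, where $\ell$ ranges over the forms of $y_j$. Then $y_j$ is free at a live point $x$ if and only if $\pi(x)\in W_j$. Writing $b_v$ for the number of live points with $\pi(x)=v$, we obtain
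\begin{equation}
\label{eq:binary}
t(L)=\sum_{v\in\F_2^s}b_v2^{g(v)},\qquad g(v)=|\{j\notin J:v\in W_j\}|,\qquad\sum_vb_v\leq2^K.
\end{equation}
Note that at least $s-\dim W_j$ conditions involve $y_j$. So to force many conditions, it is enough to force most of the $W_j$ to be trivial. The binary expansion of $t(L)$ can do this on its own.

\begin{lemma}
\label{lem:hard}
Let $s\geq1$, $K=K(2^{-s})$ and $k\geq(K+1)4^s$. Then
\[
t=2^{k-s}+\sum_{i=0}^{2^s-2}2^{(K+1)i}
\]
lies in $H(\infty,k)$, and every system in $k$ variables with $t$ solutions has at least $s\big(k-(K+1)4^s\big)$ conditions.
\end{lemma}

\begin{proof}
In Example \ref{ex:basic}, take $(K+1)2^{i-1}$ variables with $S=\{i\}$ for each $i\in[s]$, and give all remaining variables $y$ the set $S=[s]$. For $x\neq0$ we have $g(x)=(K+1)\sum_i2^{i-1}(1-x_i)$, so this system has $t$ solutions.

Now take any system in $k$ variables with $t$ solutions, and apply \eqref{eq:binary} with $\epsilon=2^{-s}$. Suppose that no $g(v)$ lies in $[p-K,p]$. The terms with $g(v)>p$ are multiples of $2^{p+1}$, and the others have sum at most $2^K2^{p-K-1}<2^p$. Hence the binary digit of $t$ in position $p$ is zero.

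Our $t$ has $2^s$ non-zero digits, and their positions $p$ differ pairwise by at least $K+1$. The corresponding intervals $[p-K,p]$ are disjoint and each contains some $g(v)$, so each contains $g(v)$ for exactly one $v$. The largest value is $g(0)$, and so
\[
\sum_{v\neq0}g(v)\leq(K+1)\sum_{i=0}^{2^s-2}i\leq\tfrac12(K+1)4^s.
\]
Every $j$ with $W_j\neq\{0\}$ contributes at least $1$ to the left-hand side. Since $|J|\leq K$, at least $k-(K+1)4^s$ of the variables $y_j$ have $W_j=\{0\}$. Each of these is involved in at least $s$ conditions, and no condition involves two of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
Take a system with $t(L)\geq\epsilon2^k$ and a core $J$ as in Lemma \ref{lem:core}. If $x\in\HH^J$ is not live, then either some condition involving only core variables fails at $x$, or both values of some $y_j$ are excluded. In either case at most two conditions, involving at most one $y_j$ between them, show that $x$ is not live. Fix such a \emph{witness} for each $x$ that is not live.

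(a) Let $J'$ be the set of $j\notin J$ for which $y_j$ occurs in a witness, so $|J'|\leq2^K$. Define a template by
\[
\kappa=|J|+|J'|,\qquad c_v=b_v2^{|\{j\in J':v\in W_j\}|},\qquad\W=\{W_j:j\notin J\}.
\]
By \eqref{eq:binary}, $t(L)$ is one of its values in dimension $k$. Since $\kappa\leq K+2^K$ and $\sum_vc_v\leq2^\kappa$, only finitely many templates arise in this way.

It remains to realise every value of such a template. For each $W\in\W$ choose a \emph{representative} $y_j$ with $W_j=W$. Given numbers $m_W$, delete the variables outside $J\cup J'$ together with their conditions. Then, for each $W$, add $m_W$ new variables with the same forms as the representative of $W$. Live points stay live, and the witnesses ensure that no other point becomes live. The new system has $\kappa+\sum_Wm_W$ variables, and its number of solutions is \eqref{eq:template}.

(b) In \eqref{eq:binary} we have $g(0)=k-|J|$. There are $O_\epsilon(1)$ choices for $|J|$ and the $b_v$, and at most $k+1$ choices for each $g(v)$ with $v\neq0$. This gives the upper bound.

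The lower bound is trivial for $s=0$. For $s\geq1$ we use Example \ref{ex:basic}, in which there are $\Theta_s(k^{2^s-1})$ choices of $(m_S)$ with sum $k-s$. For $x\neq x'$, the equation $g(x)=g(x')$ is a non-trivial linear equation that does not involve $m_\emptyset$, so it holds for $O_s(k^{2^s-2})$ choices. For all other choices, the binary expansion of $t(L)$ determines the set of values of $g$. The function $g$ determines $(m_S)$, because the products $\prod_{i\in S}(1-x_i)$ are linearly independent. So at most $(2^s)!$ of these choices give the same size, and every such size is at least $2^{k-s}\geq\epsilon2^k$.

(c) Keep the conditions in the witnesses. For each $j\notin J$, also keep at most $s$ conditions involving $y_j$ whose functionals $\bar\ell$ have common kernel $W_j$. Discarding all other conditions changes neither the live points nor the variables that are free at them. Hence $t(L)$ is attained with at most $sk+2^{K+1}$ conditions. The matching lower bound is Lemma \ref{lem:hard} for $s\geq1$, and is trivial for $s=0$.
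\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:self}]
Take an infinite sequence of distinct elements of $\Delta\cap[\epsilon,1]$. After passing to a subsequence, they all come from one template in Theorem \ref{thm:large}(a), and each $m_W$ is either constant or strictly increasing. Their common formula is
\[
2^{-\kappa}\sum_vc_v\prod_{W\in\W:\,v\notin W}2^{-m_W},
\]
which is non-increasing in every $m_W$. So the subsequence decreases, and $\Delta$ has no infinite strictly increasing sequence.

Let $\W'$ be the family of those $W$ for which $m_W$ increases, and let $U$ be their intersection. The limit $\delta$ of the subsequence is obtained by keeping only the terms with $v\in U$. Fix a system that gave rise to the template, and carry out the construction in the proof of Theorem \ref{thm:large}(a), using the constant $m_W$ for $W\notin\W'$ and $m_W=0$ for $W\in\W'$. Say that the result has $k$ variables. Add the equation $\ell(x)=0$ for every form $\ell$ of a representative of a member of $\W'$. By Lemma \ref{lem:parity}, this selects the live points with $\pi(x)\in U$, so there are now exactly $\delta2^k$ solutions.

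The subsequence is not constant, so some live point has $\pi(x)\notin U$. Thus one of the added forms is non-zero, and by Lemma \ref{lem:core}(c) it is not constant. The solutions therefore lie in a hyperplane, and Observation \ref{obs:basic}(d) gives $\delta2^k\in H(\infty,k-1)$. Hence every positive limit point of $\Delta$ lies in $\frac12\Delta$.

Conversely, take a system of density $\delta$, and add new variables $x,y_1,\dots,y_m$ with the conditions $x+y_j\in\{0,1\}$. The density becomes $\frac\delta2(1+2^{-m})$, so $\delta/2$ is a limit point of $\Delta$.

By Observation \ref{obs:basic}(b) we have $\frac12\Delta\subseteq\Delta$, so $\Delta$ is closed in $(0,1]$. Its topology is therefore the order topology of the ordinal which enumerates it in decreasing order. Iterating what we have proved, the $j$th derived set of $\Delta$ in $(0,1]$ is $2^{-j}\Delta$, whose first element is $2^{-j}$. For $j\geq1$, the first element of the $j$th derived set of an ordinal is $\omega^j$. So the elements greater than $2^{-j}$ have order type $\omega^j$, and $\Delta$ has order type $\omega^\omega$.
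\end{proof}

\section{Small intersection sizes}
\label{sec:small}
For the upper bound in Theorem \ref{thm:ambient}, we need to know that no size is ever forced to have very low density. The following proposition supplies this ingredient.

\begin{proposition}
\label{prop:small}
There is an absolute constant $C$ such that every positive integer $t$ lies in $H(\infty,k)$ for some $k\leq\log_2t+C\log_2\log_2(t+3)$.
\end{proposition}

In this section $d$ is a large even integer, and all implicit constants are absolute. We use $d$ main variables $y$ and only $O(\log d)$ others.

\begin{definition}
An integer is \textbf{cheap} if it is the number of pairs $(y,z)\in\HH^d\times\HH^{O(\log d)}$ that satisfy requirements of the following two kinds.
\begin{itemize}
\item Any number of implications of the form $z_i=1\Rightarrow y_j=0$ or $z_i=1\Rightarrow y_j=1$.
\item Acceptance by a Boolean circuit with $O(\log d)$ gates, each a negation or a conjunction of two bits. The inputs are $z$ and the binary digits of $O(1)$ affine functions of $y$ with integer coefficients of size $d^{O(1)}$.
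\end{itemize}
\end{definition}

A function that takes negative values is first shifted by a large power of $2$ of size $d^{O(1)}$. Two numbers with $O(\log d)$ digits can be compared using $O(\log d)$ gates.

\begin{lemma}
\label{lem:cheap}
Every positive cheap integer lies in $H(\infty,d+O(\log d))$, and the sum of two cheap integers is cheap.
\end{lemma}

\begin{proof}
The implications are the conditions $y_j+z_i\in\{0,1\}$ and $y_j-z_i\in\{0,1\}$. Introduce one new variable for each digit and each gate. The digits of an affine function are determined by one linear equation. A negation is an equation, the conjunction $c$ of $a$ and $b$ is determined by $a+b-2c\in\{0,1\}$, and acceptance is one more equation. The new variables are determined by $(y,z)$, so the count is unchanged.

For a sum, use both sets of variables $z$ and one more bit to select a summand. Let the circuit demand that the selected circuit accepts and that the variables $z$ of the other summand are all zero, which makes its implications void.
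\end{proof}

Let $P$ be the power of $2$ with $d/(200\log_2d)<P\leq d/(100\log_2d)$. We prescribe the last $d-16P$ binary digits of $t$ and the leading digits separately. The last digits are easier.

\begin{lemma}
\label{lem:low}
Every integer $t$ with $0\leq t\leq2^{d-16P}$ is cheap.
\end{lemma}

\begin{proof}
Put $q=16P$ and $d'=d-q$. For $i\in[q]$, let $B_i=\binom{d'}{r_i}$ be the largest binomial coefficient with top entry $d'$ that does not exceed $2^{(i-1)d'/(q-1)}$. Consecutive binomial coefficients have ratio at most $d$, and the central one is at least $2^{d'}/d$. Hence $B_1=1$, $B_q\geq2^{d'}/d$ and $B_{i+1}/B_i\leq d\,2^{d/(q-1)}=d^{O(1)}$. The greedy algorithm now gives $t=\sum_i\tau_iB_i$ with integers $0\leq\tau_i\leq d^{O(1)}$. Regarding $z$ as an integer in binary, this is the number of pairs $(y,z)$ with
\[
\sum_{i\leq q}y_i=1,\qquad\sum_{j>q}y_j=\sum_{i\leq q}r_iy_i,\qquad0\leq z<\sum_{i\leq q}\tau_iy_i.\qedhere
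\]
\end{proof}

This construction fixes $16P$ of the variables, so it cannot reach the leading digits. For those we build a count that depends linearly on some adjustable integers, with coefficients at every scale from $d^{-O(1)}2^d$ down to $2^{d-16P}$. The coefficients are Fourier sums. We arrange that in each sum every large term vanishes exactly, apart from one pair of equal terms, much as in Lagrange interpolation.

\begin{lemma}
\label{lem:high}
There is an integer $t_0$ with $0\leq t_0\leq d^{O(1)}2^d$ such that, for every $\rho\in[0,1)$, some cheap integer $t$ satisfies
\[
0\leq t_0+\rho2^d-t<2^{d-16P}.
\]
\end{lemma}

\begin{proof}
\emph{The parameters.} Let $\Lambda\in[d^3,2d^3)$ and $A\in[10^4\log_2d,\,2\cdot10^4\log_2d)$ be powers of $2$. A \emph{level} is a pair $(p,\eta)$, where $p$ is a power of $2$ with $A\leq p\leq P$ and
\[
\eta\in\{8p,\ 8p+p/8,\ \dots,\ 16p-p/8\}.
\]
There are at most $64\log_2d$ levels, and we number them $\lambda=0,1,\dots$ in increasing order of $\eta$. At the level $(p,\eta)$ we put
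\[
h=p/A,\qquad R=\Lambda/p,\qquad M=4R.
\]
These are powers of $2$, and they satisfy
\begin{equation}
\label{eq:sizes}
100d^2\leq M\leq d^3,\qquad hM^2\leq d^7\leq e^{p/100},\qquad M^{8h}\leq e^{p/100}.
\end{equation}

Split the main variables into $d/2$ pairs $(y,y')$. We give each pair a vector $v\in\Z^2$ as follows, and set $u=(u_1,u_2)=\sum(y+y'-1)v$, summed over all pairs.
\begin{itemize}
\item For each $r\geq0$ with $2^r<\Lambda/A$, there are $\mu_r=\min\{P,\Lambda/2^{r+1}\}$ \emph{smoothing} pairs with vector $(2^r,0)$, and as many with vector $(0,2^r)$. There are at most $d/10$ smoothing pairs in all.
\item Each level $\lambda$ has \emph{marked} pairs $(y_{\lambda,j},y'_{\lambda,j})$ with vectors $(h,-j)$, for $-4h\leq j\leq4h$. The levels up to and including $(p,\eta)$ have at most $64\cdot18h\leq p$ marked pairs in all.
\item The remaining pairs, of which there are at least $8P$, are \emph{spare} and have vector $0$.
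\end{itemize}
Let $F_\lambda$ consist of the smoothing pairs with $2^r\geq R$, the marked pairs of all earlier levels, and some spare pairs to be chosen later. The first two kinds account for at most $2p+p=3p$ pairs.

\medskip\noindent\emph{The coefficients.} Fix a level $\lambda$. Let $w(u)=(-1)^{2u_2/M}$ if $hM$ divides $u_1$ and $M/2$ divides $u_2$, and let $w(u)=0$ otherwise. Define a function of the main variables by
\[
\phi_\lambda=w(u)\prod_{j=-4h}^{4h}(-1)^{y_{\lambda,j}}
\]
if every pair in $F_\lambda$ equals $(0,1)$, and by $\phi_\lambda=0$ otherwise. With expectations taken over a uniform point of $\HH^d$, put
\[
\gamma_{\lambda,j}=\E\big[\phi_\lambda\,(y'_{\lambda,j}-y_{\lambda,j})\big]\qquad(0\leq j\leq h).
\]
Different levels do not interact:
\begin{equation}
\label{eq:cross}
\E\big[\phi_\lambda\,(y'_{\lambda',j}-y_{\lambda',j})\big]=0\qquad\text{for }\lambda'\neq\lambda.
\end{equation}
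If $\lambda'>\lambda$, this holds because swapping $y_{\lambda',j}$ and $y'_{\lambda',j}$ preserves $\phi_\lambda$. If $\lambda'<\lambda$, the left-hand side equals $\E\phi_\lambda$. On the event that every pair in $F_\lambda$ equals $(0,1)$, complementing all variables outside $F_\lambda$ sends $u$ to $-u$ and changes the sign of $\phi_\lambda$, since $w$ is even and $8h+1$ is odd. So $\E\phi_\lambda=0$.

To compute $\gamma_{\lambda,j}$ we expand
\[
w(u)=\frac2{hM^2}\sum_\theta e^{2\pi\mathrm i\,\theta\cdot u},\qquad\theta=(\theta_1,\theta_2)=\Big(\frac a{hM},\frac bM\Big),
\]
where $a$ runs over the integers in $(-hM/2,hM/2]$ and $b$ over the odd integers in $(-M/2,M/2)$. For each $\theta$, the expectation factorises over the pairs. A pair in $F_\lambda$ gives $1/4$. The pair $(\lambda,j)$ gives $1/2$, and each of the other $8h$ marked pairs of level $\lambda$ gives $-\frac{\mathrm i}2\sin(2\pi\,\theta\cdot v)$. Every other pair gives $\cos^2(\pi\,\theta\cdot v)$. Therefore
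\begin{equation}
\label{eq:gamma}
\gamma_{\lambda,j}=\frac{4^{-|F_\lambda|}\,2^{-8h}}{hM^2}\sum_\theta Q(\theta_1)Q(\theta_2)Q^*(\theta)\prod_{\substack{|l|\leq4h\\ l\neq j}}\sin\frac{2\pi(a-bl)}M.
\end{equation}
Here $Q^*(\theta)\in[0,1]$ is the contribution of the marked pairs of later levels, and
\[
Q(x)=\prod_{r:\,2^r<R}\cos^{2\mu_r}(\pi2^rx).
\]

Every $\mu_r$ in this product is at least $p$, so
\[
Q(x)\leq\Big(\frac{\sin\pi Rx}{R\sin\pi x}\Big)^{2p}\leq\Big(\frac{\sin\pi Rx}{2Rx}\Big)^{2p}\qquad\text{for }0<|x|\leq\tfrac12.
\]
If $|a|>4h$, then $|\theta_1|>1/R$ and so $Q(\theta_1)\leq4^{-p}$. If $|b|\geq3$, then $|\sin\pi R\theta_2|=1/\sqrt2$ and $2R|\theta_2|\geq3/2$, so $Q(\theta_2)\leq4^{-p}$. By \eqref{eq:sizes}, these terms contribute at most $d^74^{-p}\leq e^{-1.3p}$ in absolute value to the sum in \eqref{eq:gamma}.

In every other term $|a|\leq4h$ and $b=\pm1$, and the factor with $l=ab$ is zero unless $ab=j$. Only $(a,b)=\pm(j,1)$ survive. These two terms are equal, and their absolute value is
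\[
T_j=Q\Big(\frac j{4hR}\Big)\,Q\Big(\frac1{4R}\Big)\,Q^*\Big(\frac j{hM},\frac1M\Big)\,S_j,\qquad S_j=\prod_{\substack{|l|\leq4h\\ l\neq j}}\Big|\sin\frac{2\pi(j-l)}M\Big|.
\]

\medskip\noindent\emph{The estimates.} We bound the factors of $T_j$ for $0\leq j\leq h$.
\begin{itemize}
\item At this frequency, every marked pair has $|\theta\cdot v|\leq5d/M\leq1/(20d)$. Hence the factor $Q^*$ lies in $[\frac12,1]$.
\item Each factor of $S_j$ lies in $[1/M,1]$, so $e^{-p/100}\leq S_j\leq1$ by \eqref{eq:sizes}. All but one factor on each side cancels in $S_{j+1}/S_j$, so this ratio is at least $1/M$.
\item We have $\sum_{2^r<R}\mu_r4^r\leq\Lambda R/2=pR^2/2$, and $\tan\xi\leq1.1\,\xi$ for $0\leq\xi\leq\pi/8$. So for $0\leq x\leq1/(4R)$,
\[
0\leq-(\ln Q)'(x)=\sum_{2^r<R}2\pi\mu_r2^r\tan(\pi2^rx)\leq11pR^2x.
\]
On this interval, therefore, $Q(x)\geq e^{-11p/32}$, and a step of length $1/(4hR)$ decreases $\ln Q$ by at most $p/h=A$.
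\item We have $Q(0)=1$, while the factor with $2^r=R/2$ gives $Q(1/(4R))\leq\cos^{2p}(\pi/8)\leq e^{-0.15p}$.
\end{itemize}
Together these give
\[
T_j\geq\tfrac12e^{-0.7p},\qquad T_{j+1}\geq d^{-O(1)}T_j\quad(j<h),\qquad T_h\leq2e^{-0.14p}\,T_0.
\]
By the first bound, the absolute value of the sum in \eqref{eq:gamma} lies between $T_j$ and $3T_j$. The other two then give
\begin{equation}
\label{eq:ratios}
|\gamma_{\lambda,j+1}|\geq d^{-O(1)}|\gamma_{\lambda,j}|\quad(j<h),\qquad|\gamma_{\lambda,h}|\leq2^{-p/8}|\gamma_{\lambda,0}|.
\end{equation}
If $F_\lambda$ contains no spare pairs, then
\[
1\geq|\gamma_{\lambda,0}|\geq4^{-3p}\,2^{-8h}\,d^{-7}\,T_0\geq2^{-8p}\geq2^{-\eta}.
\]
Each spare pair added to $F_\lambda$ divides every $\gamma_{\lambda,j}$ by exactly $4$. We add at most $8p$ of them so that
\begin{equation}
\label{eq:start}
2^{-\eta-2}<|\gamma_{\lambda,0}|\leq2^{-\eta}.
\end{equation}

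List the numbers $|\gamma_{\lambda,j}|$ in lexicographic order of $(\lambda,j)$. The level after $(p,\eta)$ has second coordinate $\eta+p/8$. So by \eqref{eq:ratios} and \eqref{eq:start}, the first entry is at least $2^{-8A-2}=d^{-O(1)}$, every later entry is at least $d^{-O(1)}$ times its predecessor, and the last entry is at most $2^{-16P}$. Divide $\rho$ by the first entry, the remainder by the second entry, and so on. This gives integers $\tau_{\lambda,j}$ with $|\tau_{\lambda,j}|\leq d^{O(1)}$ and
\begin{equation}
\label{eq:greedy}
0\leq\rho-\sum_{\lambda,j}\tau_{\lambda,j}\gamma_{\lambda,j}<2^{-16P}.
\end{equation}

\medskip\noindent\emph{The count.} Put $D=\sum_{\lambda,j}\tau_{\lambda,j}(y'_{\lambda,j}-y_{\lambda,j})$. Choose an integer $D_0=d^{O(1)}$, independent of $\rho$, that bounds $|D|$. Let $t$ be the number of ways to choose a level $\lambda$, values of the main variables with every pair in $F_\lambda$ equal to $(0,1)$, and an integer $z$ with
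\[
0\leq z<D_0+\phi_\lambda D.
\]
By \eqref{eq:cross},
\[
t=t_0+2^d\sum_{\lambda,j}\tau_{\lambda,j}\gamma_{\lambda,j},\qquad\text{where }t_0=D_0\sum_\lambda2^d4^{-|F_\lambda|}.
\]
The number $t_0$ does not depend on $\rho$, and \eqref{eq:greedy} gives the required inequality.

Finally we check that $t$ is cheap. Encode $\lambda$ by one bit for each level, with exactly one of these bits equal to $1$. Implications from these bits fix the pairs in $F_\lambda$. With $O(\log d)$ gates we can test, for all $i$ at once, whether the last $i$ digits of $u_1$ and of $u_2$ are zero. After that, $w(u)$ costs $O(1)$ gates per level. The sign $\prod_j(-1)^{y_{\lambda,j}}$ is given by the digit in position $\lambda$ of
\[
\sum_{\lambda'}2^{\lambda'}\sum_jy_{\lambda',j},
\]
because the terms with $\lambda'<\lambda$ are zero. The coefficients of this function are at most $d^{64}$. It remains only to compare $z$ with $D_0$, $D_0+D$ or $D_0-D$, according to the value of $\phi_\lambda$.
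\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:small}]
The single condition $x_1+\dots+x_{t-1}\in\{0,1\}$ has $t$ solutions, so we may assume that $t$ is large. Let $C'\geq1$ be a constant such that $t_0\leq d^{C'}2^d$ in Lemma \ref{lem:high}, and choose an even $d$ with $d^{C'}2^d\leq t\leq d^{C'+1}2^d$. Write $t=t_0+(\tau+\rho)2^d$, where $\tau$ is an integer with $0\leq\tau\leq d^{C'+1}$ and $\rho\in[0,1)$.

The number $\tau2^d$ is cheap, as it counts the pairs $(y,z)$ with $0\leq z<\tau$. By Lemmas \ref{lem:high} and \ref{lem:low}, the integer $t_0+\rho2^d$ is a sum of two cheap integers. Lemma \ref{lem:cheap} now gives $t\in H(\infty,d+O(\log d))$, and $d\leq\log_2t$.
\end{proof}

\section{The ambient dimension}
\label{sec:ambient}
The last ingredient is a version of the upper bound in Theorem \ref{thm:large}(c) that is uniform in $s$. Discarding constraints whose polynomials are linearly dependent is a known device; see Jansen and Pieterse \cite{JP}. Here it becomes efficient because few polynomials can vanish on a dense set.

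\begin{lemma}
\label{lem:few}
Let $s$ be an integer with $0\leq s\leq k$. If $t(L)\geq2^{k-s}$, then some set of at most $sk$ of the conditions of $L$ has the same solutions as $L$.
\end{lemma}

\begin{proof}
The condition $L_i(x)\in\{0,1\}$ says that $L_i(L_i-1)$ vanishes at $x$. The functions on $\HH^k$ of degree at most $2$ form a space of dimension $1+\binom{k+1}2$. By Lemma \ref{lem:KS}, those that vanish on $I(L)$ form a subspace of dimension at most
\[
\binom{k+1}2-\binom{k-s+1}2\leq sk.
\]
This subspace contains all the functions $L_i(L_i-1)$. Keep a set of conditions whose functions form a basis of their span.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ambient}]
For the lower bound, apply Lemma \ref{lem:hard} with
\[
s=\left\lfloor\tfrac14\log_2k-\log_2\log_2k\right\rfloor.
\]
Then $(K+1)4^s=O(s^216^s)=o(k)$. So some element of $H(\infty,k)$ needs at least $(1-o(1))sk=(\frac14-o(1))k\log_2k$ conditions.

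For the upper bound, let $t\in H(\infty,k)$, and let $k'\leq k$ be least such that $t\in H(\infty,k')$. Since $t\leq2^k$, Proposition \ref{prop:small} gives $t\geq2^{k'-s}$ for some integer $0\leq s\leq k'$ with $s=O(\log k)$. By Lemma \ref{lem:few} we have $t\in H((s+1)k',k')$. Applying Observation \ref{obs:basic}(b) $k-k'$ times gives $t\in H((s+3)k,k)$.
\end{proof}

\section{Conclusion}
Lemmas \ref{lem:hard} and \ref{lem:few} together with Theorem \ref{thm:ambient} determine the order of the ambient dimension at all densities at once. Uniformly for $1\leq s\leq k$,
\[
N_{2^{-s}}(k)=\Theta\big(k\min\{s,\log k\}\big).
\]
Moreover $N_{2^{-s}}(k)=(s+1-o(1))k$ throughout the range $1\leq s\leq(\frac14-\delta)\log_2k$, for any fixed $\delta>0$. We have not determined where this behaviour ends, and the constant in Theorem \ref{thm:ambient} remains open.

\begin{question}
Does $N(k)/(k\log_2k)$ converge, and if so, what is its limit?
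\end{question}

Theorem \ref{thm:large} gives the form of the families of large sizes but does not list them, so it does not replace the exact computation in \cite{GJ}. On the other hand, Theorem \ref{thm:self} carries that computation down to lower densities. For example, the limit points of $\Delta$ that exceed $1/4$ are exactly
\[
\frac12,\ \frac38,\ \frac5{16},\ \frac9{32},\ \frac{35}{128},\ \frac{17}{64},\ \frac{33}{128},\ \dots,
\]
that is, $35/128$ and the numbers $1/4+2^{-i}$ with $i\geq2$. It would be interesting to have an explicit list of templates for $\epsilon=1/4$, and to know how many templates are needed as $\epsilon$ tends to $0$.

\begin{thebibliography}{9}

\bibitem{BBG}
P.~Balister, B.~Bollob\'as and K.~Gunderson.
\newblock Positive independence densities of finite rank countable hypergraphs are achieved by finite hypergraphs, 2015.
\newblock arXiv:1505.08044.

\bibitem{BHL}
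I.~Ben-Eliezer, R.~Hod and S.~Lovett.
\newblock Random low-degree polynomials are hard to approximate.
\newblock {\em Computational Complexity}, 21(1):63--81, 2012.

\bibitem{Erdos}
P.~Erd\H{o}s.
\newblock On a lemma of Littlewood and Offord.
\newblock {\em Bulletin of the American Mathematical Society}, 51:898--902, 1945.

\bibitem{GJ}
C.~Groenland and T.~Johnston.
\newblock Intersection sizes of linear subspaces with the hypercube, 2018.
\newblock arXiv:1810.02729.

\bibitem{JP}
B.~M.~P. Jansen and A.~Pieterse.
\newblock Optimal sparsification for some binary CSPs using low-degree polynomials, 2016.
\newblock arXiv:1606.03233.

\bibitem{KS}
P.~Keevash and B.~Sudakov.
\newblock Set systems with restricted cross-intersections and the minimum rank of inclusion matrices.
\newblock {\em SIAM Journal on Discrete Mathematics}, 18(4):713--727, 2005.

\bibitem{KN}
B.~Kov\'acs and Z.~L. Nagy.
\newblock Cardinalities of the total number of independent sets, 2025.
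\newblock arXiv:2505.24794.

\bibitem{MW}
N.~Melo and A.~Winter.
\newblock Intersection patterns of linear subspaces with the hypercube, 2017.
\newblock arXiv:1712.01763.

\bibitem{Tantau}
T.~Tantau.
\newblock On the satisfaction probabilities of $k$-CNF formulas, 2022.
\newblock arXiv:2201.08895.

\end{thebibliography}
\end{document}
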